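\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cyc}{\mathfrak{S}}

\begin{document}

\title{A short proof of the curvature characterization of Bismut parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhao and Zheng proved that the Bismut connection of a Hermitian manifold has parallel torsion if and only if its curvature satisfies four conditions. We give a short, self-contained proof of their theorem, which also shows that the fourth condition follows from the other three (Theorem \ref{main}). An example on $\mathbb{C}^n$ shows that the first two conditions are not enough.
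\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Metric connections with parallel skew-symmetric torsion occur on naturally reductive spaces, Sasakian manifolds and nearly K\"ahler manifolds; see \cite{FI,CMS}. A Hermitian manifold carries exactly one connection with skew-symmetric torsion that preserves both the metric and the complex structure, its {\em Bismut connection} $\nabla^b$ \cite{Bismut,Strominger}. The metric is called {\em Bismut torsion parallel}, or {\em BTP}, if the torsion $T^b$ of this connection satisfies $\nabla^bT^b=0$. Zhao and Zheng \cite{ZZ} found a criterion for this property in terms of the curvature $R^b$ of $\nabla^b$. The purpose of this note is to give a simpler proof of their criterion.

Let $(M^n,g)$ be a Hermitian manifold with K\"ahler form $\omega$, and write $\langle\,,\rangle$ for the complex bilinear extension of $g$. Throughout, $X,Y,Z,W$ are vectors of type $(1,0)$ and $e_1,\dots,e_n$ is a local unitary frame. Gauduchon's torsion $1$-form $\eta$ and its dual $(1,0)$ vector field $\chi$ are determined by $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$ and $\eta=\langle\,\cdot\,,\overline{\chi}\rangle$. As in \cite{ZZ}, put
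\[
Q_{X\overline{Y}Z\overline{W}}=R^b_{X\overline{Y}Z\overline{W}}-R^b_{Z\overline{Y}X\overline{W}},\qquad
\Ric(Q)_{X\overline{Y}}=\sum_{k=1}^n Q_{X\overline{Y}e_k\overline{e}_k}.
\]

\begin{theorem}\label{main}
A Hermitian manifold $(M^n,g)$ is BTP if and only if, for all $X,Y,Z,W$,
\begin{align}
&R^b_{XYZ\overline{W}}=0, \label{c1}\\
&R^b_{X\overline{Y}Z\overline{W}}=R^b_{Z\overline{W}X\overline{Y}}, \label{c2}\\
&\nabla^b\Ric(Q)=0, \label{c3}\\
&\Ric(Q)_{\chi\overline{Y}}=0. \label{c4}
\end{align}
Moreover, \eqref{c1}--\eqref{c3} alone imply that $g$ is BTP, so \eqref{c4} may be omitted.
\end{theorem}

The statement is local, and neither compactness nor completeness is assumed. The first assertion is \cite[Theorem 1.1]{ZZ}. The second appears to be new; in the recent application \cite{BFFG}, for instance, the criterion is used with all four conditions.

Let us compare our proof with the original one. We keep the plan of \cite{ZZ1,ZZ}, which is to show by a Bochner formula first that $\eta$ is parallel and then that the Chern torsion $T$ is. In the flat case such a formula was used by Wang, Yang and Zheng \cite{WYZ}, following Boothby. The identities of \S\ref{prelim} are also known: Lemma \ref{fourform} is due to Ivanov \cite{Iv}, and Proposition \ref{identities} can be found, in other notation, in \cite{ZZ}. We prove both. Starting from Ivanov's lemma lets us read off the symmetries of $\nabla^bT$ from the type of a $4$-form, with no use of the Chern curvature.

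The main work in \cite{ZZ} is to control the terms of indefinite sign in the Bochner formulae. There this is done by expanding $|\nabla^b\eta|^2$ in scalar invariants of $T$ and $Q$, eliminating these by means of five relations, and then proving that two auxiliary tensors are parallel. We replace that work by two observations.
\begin{enumerate}
\item The traces of \eqref{c3} and of the Ricci identity form a nonsingular linear system with constant coefficients. It says at once that $|T|$ and $|\eta|$ are constant and that $\nabla^b\eta$ is divergence free.
\item Once $\eta$ is parallel, the divergence of the Jacobi identity for $T$ says that $\nabla^bT$ is divergence free.
\end{enumerate}
Thus both Bochner formulae reduce to the vanishing of a squared norm, which never has to be expanded.

A metric is {\em Bismut K\"ahler-like} ({\em BKL}) if it satisfies \eqref{c1} and $Q=0$, and it is {\em pluriclosed} if $\partial\overline{\partial}\omega=0$. As noted in \cite{ZZ}, the theorem contains the solution \cite{ZZ1} of a conjecture of Angella, Otal, Ugarte and Villacampa \cite{AOUV}. So this result also receives a short proof.

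\begin{corollary}[\cite{ZZ1}]\label{BKL}
A Hermitian metric is BKL if and only if it is both BTP and pluriclosed.
\end{corollary}

Finally, one cannot omit \eqref{c3} in addition to \eqref{c4}.

\begin{proposition}\label{example}
For $n\ge2$, the metric $g_{i\bar j}=\delta_{ij}/(1+|z|^2)$ on $\mathbb{C}^n$ satisfies \eqref{c1} and \eqref{c2}, but it is not BTP.
\end{proposition}

\section{Torsion and curvature under pair symmetry}\label{prelim}

We begin with conventions and standard facts. The letters $x,y,z,w$ denote arbitrary complexified tangent vectors, $\cyc$ is the cyclic sum over $x,y,z$, and
\[
R^b_{xy}=[\nabla^b_x,\nabla^b_y]-\nabla^b_{[x,y]},\qquad R^b_{xyzw}=\langle R^b_{xy}z,w\rangle .
\]
Components are taken in a unitary frame. Every repeated index is summed from $1$ to $n$, whether it is barred or not. A comma denotes covariant differentiation by $\nabla^b$, so $F_{,jk}$ is the derivative of the tensor $F_{,j}$ in the direction $e_k$.

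The $3$-form $H(x,y,z)=\langle T^b(x,y),z\rangle$ is a nonzero constant multiple of $\sqrt{-1}(\overline{\partial}-\partial)\omega$, so it has type $(2,1)+(1,2)$. The Chern torsion $T(e_i,e_j)=T^k_{ij}e_k$ and the form $\eta$ are given by
\[
T^k_{ij}=-H(e_i,e_j,\overline{e}_k),\qquad \eta_j=T^k_{kj};
\]
see \cite{Gau}. Since $H$ is real and alternating, it follows that
\begin{equation}\label{Tb}
T^b(e_i,e_j)=-T^r_{ij}e_r,\qquad
T^b(e_i,\overline{e}_j)=T^j_{ir}\overline{e}_r-\overline{T^i_{jr}}\,e_r .
\end{equation}
Define real tensors
\[
S(x,y,z,w)=(\nabla^b_xH)(y,z,w),\qquad
\sigma(x,y,z,w)=\cyc\,\langle T^b(x,y),T^b(z,w)\rangle .
\]
Thus $g$ is BTP exactly when $S=0$. The first Bianchi identity for a connection with torsion \cite[Ch.~III, Theorem 5.3]{KN} takes the form
\begin{equation}\label{Bianchi}
\cyc R^b=\sigma+\cyc S .
\end{equation}

As $\nabla^b$ preserves types, $R^b_{xyZW}=R^b_{xy\overline{Z}\,\overline{W}}=0$. Hence \eqref{c1} says that the endomorphisms $R^b_{XY}$ and $R^b_{\overline{X}\,\overline{Y}}$ vanish, and \eqref{c1} and \eqref{c2} together are equivalent to the {\em pair symmetry} $R^b_{xyzw}=R^b_{zwxy}$.

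\begin{lemma}[Ivanov \cite{Iv}; see also \cite{IS}]\label{fourform}
The curvature $R^b$ is pair symmetric if and only if $S$ is a $4$-form. In that case $\cyc R^b=\sigma+3S$.
\end{lemma}

\begin{proof}
Let $K_{xyzw}$ be any tensor that is skew in $x,y$ and in $z,w$. If $K$ is pair symmetric, then $\cyc K$ is a $4$-form, because it is alternating in $x,y,z$ and vanishes for $w=z$. Conversely, suppose that $\cyc K$ is a $4$-form. Then $K-\frac13\cyc K$ has zero cyclic sum, so it is pair symmetric just as a Riemannian curvature tensor is \cite[Ch.~V, Proposition 1.1]{KN}. Hence $K$ is pair symmetric.

In particular $\sigma$ is a $4$-form. By \eqref{Bianchi}, $R^b$ is therefore pair symmetric if and only if $\cyc S$ is a $4$-form. This happens if and only if $S$ is a $4$-form, since $(\cyc S)(x,y,z,w)-S(w,x,y,z)$ is four times the alternation of $S$. For a $4$-form we have $\cyc S=3S$.
\end{proof}

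\begin{proposition}\label{identities}
Assume \eqref{c1} and \eqref{c2}. Put $S_{ij\bar k\bar\ell}=S(e_i,e_j,\overline{e}_k,\overline{e}_\ell)$, which is skew in $i,j$ and in $k,\ell$, and put $E_{i\bar j}=S_{ki\bar k\bar j}$. Then
\begin{gather}
T^k_{ij,\ell}=0,\qquad T^k_{ij,\bar\ell}=S_{ij\bar k\bar\ell},\qquad
\big(\overline{T^k_{ij}}\big)_{,\ell}=S_{k\ell\bar i\bar j}, \label{dT}\\
\eta_{i,j}=0,\qquad \eta_{i,\bar j}=E_{i\bar j},\qquad (\overline{\eta}_i)_{,j}=E_{j\bar i}, \label{deta}\\
T^r_{ij}T^\ell_{rk}+T^r_{jk}T^\ell_{ri}+T^r_{ki}T^\ell_{rj}=0, \label{Jacobi}\\
\eta_rS_{ij\bar\ell\bar r}=T^r_{ij}E_{r\bar\ell}, \label{etaS}\\
S_{ij\bar\ell\bar k,k}=E_{i\bar\ell,j}+T^r_{kj}S_{ir\bar\ell\bar k}, \label{divS}\\
\Ric(Q)_{i\bar\ell}=T^\ell_{rs}\overline{T^i_{rs}}-T^\ell_{ir}\overline{\eta}_r-\eta_r\overline{T^i_{\ell r}}-3E_{i\bar\ell}. \label{RicQ}
\end{gather}
\end{proposition}

\begin{proof}
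By Lemma \ref{fourform}, $S$ is a real $4$-form. Each $\nabla^b_xH$ has type $(2,1)+(1,2)$, so $S$ vanishes whenever three of its arguments have the same type. Thus $S$ has type $(2,2)$ and $\overline{S_{ij\bar k\bar\ell}}=S_{k\ell\bar i\bar j}$. Since $(\nabla^b_xT)^k_{ij}=S(e_i,e_j,\overline{e}_k,x)$, we get \eqref{dT}, whose trace is \eqref{deta}.

Evaluate $\cyc R^b=\sigma+3S$ on $(e_i,e_j,e_k,\overline{e}_\ell)$. Both $\cyc R^b$ and $S$ vanish there, and by \eqref{Tb} what remains is the Jacobi identity \eqref{Jacobi}. When we contract it with $\ell=k$, the last two terms cancel and we find $\eta_rT^r_{ij}=0$. The derivative of this equation in the direction $\overline{e}_\ell$ is \eqref{etaS}.

Because $R^b_{e_ke_j}=0$ and $T^b(e_k,e_j)=-T^r_{kj}e_r$, the Ricci identity for any tensor $F$ reads
\[
F_{,jk}-F_{,kj}=T^r_{kj}F_{,r}.
\]
Take $F=\overline{T^i_{\ell m}}$, for which $F_{,j}=S_{ij\bar\ell\bar m}$, and contract with $m=k$. This gives \eqref{divS}.

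Lastly, evaluate $\cyc R^b=\sigma+3S$ on $(e_i,\overline{e}_\ell,e_k,\overline{e}_k)$ and sum over $k$. The left side gives $\Ric(Q)_{i\bar\ell}$, and $3S$ gives $-3E_{i\bar\ell}$. By \eqref{Tb}, the three terms of $\sigma$ are
\begin{align*}
\langle T^b(e_i,\overline{e}_\ell),T^b(e_k,\overline{e}_k)\rangle
 &=-T^\ell_{ir}\overline{\eta}_r-\eta_r\overline{T^i_{\ell r}},\\
\langle T^b(\overline{e}_\ell,e_k),T^b(e_i,\overline{e}_k)\rangle
 &=T^\ell_{kr}\overline{T^i_{kr}}+T^k_{ir}\overline{T^k_{\ell r}},\\
\langle T^b(e_k,e_i),T^b(\overline{e}_\ell,\overline{e}_k)\rangle
 &=-T^r_{ik}\overline{T^r_{\ell k}} .
\end{align*}
Adding them proves \eqref{RicQ}.
\end{proof}

\section{Parallel torsion and proof of Theorem \ref{main}}

We use the Bochner argument in the following form, where $|F|^2$ is the sum of the squared moduli of the components of $F$.

\begin{lemma}\label{Bochner}
Let $F$ be a complex tensor field on a Hermitian manifold. If $|F|$ is constant, $F_{,k}=0$ for every $k$, and $\sum_kF_{,\bar kk}=0$, then $\nabla^bF=0$.
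\end{lemma}

\begin{proof}
Let $F_I$ be the components of $F$. Since $(\overline{F_I})_{,\bar k}=0$, we have $0=(|F|^2)_{,\bar k}=\sum_IF_{I,\bar k}\overline{F_I}$. Taking the divergence gives
\[
0=\sum_{I,k}F_{I,\bar kk}\overline{F_I}+\sum_{I,k}|F_{I,\bar k}|^2=\sum_{I,k}|F_{I,\bar k}|^2 .\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose first that $S=0$. By Lemma \ref{fourform}, $R^b$ is pair symmetric, which gives \eqref{c1} and \eqref{c2}. Also $Q_{X\overline{Y}Z\overline{W}}=(\cyc R^b)_{X\overline{Y}Z\overline{W}}=\sigma(X,\overline{Y},Z,\overline{W})$ is parallel, which gives \eqref{c3}. The field $\chi$ is parallel, so $R^b_{\chi wxy}=R^b_{xy\chi w}=0$, and \eqref{c4} follows.

Conversely, assume \eqref{c1}--\eqref{c3}. We may take $M$ connected. Differentiate \eqref{RicQ} in the direction $e_j$. By \eqref{c3}, \eqref{dT}, \eqref{deta} and \eqref{etaS}, the result is
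\begin{equation}\label{key}
3E_{i\bar\ell,j}=T^\ell_{rs}S_{ij\bar r\bar s}-T^\ell_{ir}E_{j\bar r}-T^r_{ij}E_{r\bar\ell}.
\end{equation}

{\em First we show that $|T|$ is constant and $\eta$ is parallel.} Consider the four $(1,0)$-forms
\begin{align*}
a_j&=E_{j\bar k,k}, & u_j&=(|T|^2)_{,j}=T^k_{rs}S_{kj\bar r\bar s},\\
b_j&=E_{k\bar k,j}, & v_j&=(|\eta|^2)_{,j}=\eta_rE_{j\bar r}=T^r_{kj}E_{r\bar k},
\end{align*}
where the last equality is \eqref{etaS} contracted with $\ell=i$. Each of \eqref{divS} and \eqref{key} has two traces:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & \ell=j & \ell=i\\ \hline
\eqref{divS} & \quad -a=a+u\quad & \quad a=b+v\quad\\
\eqref{key} & \quad 3a=-u+2v\quad & \quad 3b=u-2v\quad
\end{array}
\]
The second row gives $b=-a$, and the first row then gives $u=-2a$ and $v=2a$. So $3a=-u+2v=6a$, and all four forms vanish. This means that $|T|$ and $|\eta|$ are constant and that $\eta_{j,\bar kk}=a_j=0$. By \eqref{deta} and Lemma \ref{Bochner}, $\eta$ is parallel, that is, $E=0$.

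{\em Next we show that $T$ is parallel.} Put $L_{ij\bar\ell}=T^\ell_{ij,\bar kk}=S_{ij\bar\ell\bar k,k}$, which is skew in $i,j$. As $E=0$, equations \eqref{key} and \eqref{divS} become
\begin{equation}\label{reduced}
T^\ell_{rs}S_{ij\bar r\bar s}=0,\qquad L_{ij\bar\ell}=T^r_{kj}S_{ir\bar\ell\bar k}.
\end{equation}
Differentiate the Jacobi identity \eqref{Jacobi} in the direction $\overline{e}_k$ and sum over $k$. Three of the six terms contain a trace of $S$, so they vanish. By \eqref{reduced}, the other three give
\[
0=S_{ij\bar r\bar k}T^\ell_{rk}+T^r_{jk}S_{ri\bar\ell\bar k}+T^r_{ki}S_{rj\bar\ell\bar k}
 =0+L_{ij\bar\ell}-L_{ji\bar\ell}=2L_{ij\bar\ell}.
\]
Since $|T|$ is constant and $T^\ell_{ij,k}=0$, Lemma \ref{Bochner} shows that $\nabla^bT=0$. By \eqref{Tb}, $g$ is BTP.
\end{proof}

\section{BKL metrics and an example}

\begin{proof}[{\bf Proof of Corollary \ref{BKL}}]
If $Q=0$, then $R^b_{X\overline{Y}Z\overline{W}}$ is symmetric in $X,Z$ and, by conjugation, in $Y,W$. A BKL metric therefore satisfies \eqref{c1}--\eqref{c3}, and it is BTP by Theorem \ref{main}.

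Now let $g$ be any BTP metric. The standard formula
\[
dH(x,y,z,w)=(\cyc S)(x,y,z,w)-S(w,x,y,z)+2\sigma(x,y,z,w)
\]
(see \cite{FI} or \cite[\S2]{IS}) and \eqref{Bianchi} give $dH=2\sigma=2\,\cyc R^b$. By pair symmetry, $\cyc R^b$ is the $(2,2)$-form with components $Q_{X\overline{Y}Z\overline{W}}$. As $dH$ is a nonzero constant multiple of $\partial\overline{\partial}\omega$, the metric is pluriclosed exactly when $Q=0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{example}}]
Put $h=1+|z|^2$, $V=\sum z_i\,\partial/\partial z_i$ and $\alpha=\partial\log h=\langle\,\cdot\,,\overline{V}\rangle$. In the coordinate frame, the matrix of the Chern connection $\nabla^c$ is $-\alpha$ times the identity. Hence $T(X,Y)=\alpha(Y)X-\alpha(X)Y$. On any Hermitian manifold the two connections are related by
\[
\nabla^b_XZ=\nabla^c_XZ+T(Z,X),\qquad
\langle\nabla^b_{\overline{X}}Z,\overline{Y}\rangle
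=\langle\nabla^c_{\overline{X}}Z,\overline{Y}\rangle-\langle Z,\overline{T(Y,X)}\rangle;
\]
see \cite{Gau}. In our case $V$ is holomorphic, $\nabla^c_XV=X-\alpha(X)V$ and $\alpha(T(Y,X))=0$. Therefore
\[
\nabla^b_XV=(1-\alpha(V))X=X/h,\qquad \nabla^b_{\overline{X}}V=0 .
\]
In a unitary frame this says that $\alpha_{i,j}=0$ and $\alpha_{i,\bar j}=\delta_{ij}/h$, so
\[
T^k_{ij,\ell}=0,\qquad T^k_{ij,\bar\ell}=(\delta_{ik}\delta_{j\ell}-\delta_{jk}\delta_{i\ell})/h .
\]
These components determine the real tensor $S$, and they show that it is a nonzero constant multiple of the $4$-form $\omega^2/h$. Thus $g$ is not BTP, while \eqref{c1} and \eqref{c2} hold by Lemma \ref{fourform}.
\end{proof}

\end{document}
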